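\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
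\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Least Angle Regression and the Lasso Homotopy under Restricted Isometry: Sharp Step Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least angle regression (LAR) and the Lasso homotopy are the two standard path-following methods for sparse recovery. They differ only in that the homotopy may remove columns from its active set. Both recover a $K$-sparse signal in $K$ steps when the measurement matrix is sufficiently incoherent. We determine the order of their worst-case step counts under the restricted isometry property, with isometry constant $\delta$ of order proportional to $K$. For LAR, we prove that a constant $\delta$ guarantees exact recovery in $O(K)$ steps, and stable recovery in $O(K)$ steps under noise. For the homotopy and $\delta\le 1/70$, we prove that the worst-case number of path segments is $\Theta(K)\,2^{\Theta(\delta^2K)}$, with an upper bound that does not depend on the dimensions of the matrix. The homotopy can therefore take exponentially many steps on noiseless data for every fixed $\delta>0$. It is guaranteed to take polynomially many exactly when $\delta=O(\sqrt{\log K/K})$.
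\end{abstract}

\section{Introduction}

Let $\bx\in\mathbb{R}^n$ have at most $K$ nonzero entries, and suppose that we observe
\begin{equation}\label{eq:model}
\by=\bPhi\bx+\bv,
\end{equation}
where $\bPhi\in\mathbb{R}^{m\times n}$ is known and $\bv$ is noise. A common estimate of $\bx$ is the Lasso~\cite{lasso}, a minimizer of
\begin{equation}\label{eq:lasso}
\tfrac12\|\by-\bPhi\bu\|_2^2+\lambda\|\bu\|_1 .
\end{equation}
The minimizer, when unique, is piecewise linear in $\lambda$. The \emph{homotopy} method~\cite{opt,lars} follows this path as $\lambda$ decreases, adding or removing one column at each breakpoint. \emph{Least angle regression} (LAR)~\cite{lars} omits the removals. Table~\ref{tab:alg} describes both methods. A step of either costs about as much as an iteration of orthogonal matching pursuit (OMP), so their efficiency depends on the number of steps.

One group of results gives conditions under which every step is correct. Donoho and Tsaig~\cite{dt} proved that, for unit-norm columns with mutual coherence $\mu$ and no noise, both methods finish in $K$ steps if
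\begin{equation}\label{eq:coh}
K\le \tfrac12(\mu^{-1}+1).
\end{equation}
When $n\ge 2m$, this requires $m$ to be at least of order $K^2$. Their experiments showed small step counts far beyond that range.

A second group concerns general matrices. Mairal and Yu~\cite{my} showed that the Lasso path can have $(3^n+1)/2$ segments. Their matrices are extremely ill conditioned, unlike those used in compressed sensing. Li and Singer~\cite{ls} obtained polynomial bounds after a random perturbation of the data.

These results leave open what happens under the usual hypothesis of compressed sensing, the restricted isometry property (RIP)~\cite{ct}. The isometry constant $\delta_L$ is the least $\delta\ge0$ for which
\begin{equation}
(1-\delta)\|\bu\|_2^2\le\|\bPhi\bu\|_2^2\le(1+\delta)\|\bu\|_2^2
\end{equation}
holds for all $\bu$ with at most $L$ nonzero entries. Random matrices achieve $\delta_L\le\delta$ with $O(\delta^{-2}L\log(en/L))$ rows~\cite{fr}. Under the RIP, Lasso minimizers have $O(K)$ nonzero entries when $\lambda$ is above the noise level~\cite{zh,ftz}. This bounds the number of segments only by $(en/K)^{O(K)}$. Xiao and Zhang~\cite{xz} noted the lack of useful bounds for exact path following and analyzed an approximate method instead. For LAR, whose iterates need not minimize \eqref{eq:lasso}, we know of no earlier recovery guarantee under a constant isometry condition.

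\begin{table}[t]
\centering
\caption{LAR and the Homotopy Method}\label{tab:alg}
\begin{tabular}{@{}lp{6.4cm}@{}}
\hline
\textbf{Input} & $\bPhi$ and $\by$.\\
\textbf{Initialize} & $\lambda=\infty$, active set $\cS=\emptyset$.\\
\textbf{While} & $\lambda>0$ \textbf{do}\\
\quad Move & Decrease $\lambda$, keeping $\bu=\mathbf 0$ off $\cS$ and
$\bu_\cS=(\bPhi_\cS'\bPhi_\cS)^{-1}(\bPhi_\cS'\by-\lambda\bs_\cS)$, until $\lambda=0$ or an event below occurs at some $\lambda>0$.\\
\quad Add & If $|\langle\phi_j,\by-\bPhi\bu\rangle|=\lambda$ for some $j\notin\cS$, put $j$ in $\cS$ and let $s_j$ be the sign of this correlation.\\
\quad Remove & (Homotopy only.) If an active coefficient returns to zero, take its index out of $\cS$.\\
\textbf{End} &\\
\textbf{Output} & $\bu$.\\
\hline
\end{tabular}
\end{table}

In this paper we answer the question for both methods. We start from an idea in Wang's analysis of approximate support recovery with OMP~\cite{wang}, which builds on Livshitz and Temlyakov~\cite{lt}. That analysis allows wrong selections and counts them afterwards. It sums the decrements of the residual energy and compares the sum with the energy of the coefficients still missing. For LAR, a single decrement can be arbitrarily small relative to $\lambda^2$, so we use a weighted sum over the whole path. For the homotopy, we count removals by the interference energy that they require, and we repeat this count on smaller and smaller families of supports.

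Our results are the following.
\begin{enumerate}[i)]
\item If $\delta_{33K}<1/3$, then LAR recovers every $K$-sparse signal from noiseless data after fewer than $32K$ selections. If $\delta_{51K}\le1/3$, then at most $50K$ selections give an estimate with
\begin{equation}
\|\hat\bx-\bx\|_2\le20\|\bv\|_2 .
\end{equation}
Thus $O(K\log(en/K))$ measurements and $O(K)$ steps suffice.

\item If $\delta_{12K}\le\delta\le1/70$, then the Lasso path has at most
\begin{equation}
2K\cdot 3^{88\delta^2K}
\end{equation}
segments above the noise level. Conversely, for every $\delta\in(0,1)$ and $K\ge4$, there is a noiseless instance with all isometry constants at most $\delta$ and at least
\begin{equation}
\tfrac14K\cdot2^{\lfloor\delta^2K/4\rfloor}
\end{equation}
segments.
\end{enumerate}

Section~\ref{sec:pre} collects notation and basic facts. Section~\ref{sec:lar} treats LAR, Section~\ref{sec:hom} treats the homotopy, and Section~\ref{sec:con} concludes.

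\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Write $\Omega=\{1,\dots,n\}$ and let $\phi_i$ be the $i$th column of $\bPhi$. We assume $1\le K\le n$ and fix a set $\cT\supseteq\supp(\bx)$ with $|\cT|=K$. A prime denotes transposition. For $\cS\subseteq\Omega$, the restrictions to $\cS$ are $\bu_\cS$ and $\bPhi_\cS$. The orthogonal projection onto the span of $\bPhi_\cS$ is $\bP_\cS$, and $\bP_\cS^\perp=\mathbf I-\bP_\cS$. We put
\[
\bG=\bPhi'\bPhi,\qquad \bE=\bG-\mathbf I,\qquad a^+=\max\{a,0\}.
\]
Columns need not be normalized. Note that $\delta_L$ is nondecreasing in $L$ and equals $\delta_n$ for $L\ge n$.

LAR adds tied columns one at a time, in any order, with moves of length zero. Its iterate is continuous in $\lambda$, because at an addition the current iterate already solves the equations for the enlarged set. The residual $\br(\lambda)=\by-\bPhi\bu(\lambda)$ satisfies
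\begin{equation}\label{eq:larinv}
\|\bPhi'\br(\lambda)\|_\infty\le\lambda,\qquad \bPhi_\cS'\br(\lambda)=\lambda\bs_\cS .
\end{equation}

A \emph{pattern} is a vector $\sgn(\bu)\in\{-1,0,1\}^n$, where $\bu$ minimizes \eqref{eq:lasso} for some $\lambda>0$. Its \emph{size} is its number of nonzero entries. A \emph{segment} of the Lasso path is a maximal interval of positive length on which the pattern is constant. The homotopy makes one move of positive length per segment.

\subsection{Lemmas}

\begin{lemma}[Standard RIP estimates; see~\cite{fr}]\label{lem:rip}
Suppose $|\cS\cup\supp(\bu)|\le L$ and $\delta_L<1$. Then, for every $\bz\in\mathbb{R}^m$,
\begin{align}
\|(\bE\bu)_\cS\|_2&\le\delta_L\|\bu\|_2,\label{eq:rip1}\\
\|\bPhi_\cS'\bz\|_2&\le\sqrt{1+\delta_L}\,\|\bz\|_2,\label{eq:rip2}\\
\|\bP_\cS^\perp\bPhi\bu\|_2&\ge\sqrt{1-\delta_L}\,\|\bu_{\Omega\setminus\cS}\|_2.\label{eq:rip3}
\end{align}
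\end{lemma}

The first two hold because principal submatrices of $\bE$ of order at most $L$ have norm at most $\delta_L$. The third holds because $\bP_\cS^\perp\bPhi\bu$ is the image under $\bPhi$ of a vector that agrees with $\bu$ off $\cS$.

\begin{lemma}[Optimality conditions; see~\cite{tib}]\label{lem:kkt}
Let $\lambda>0$ and $\bc=\bPhi'(\by-\bPhi\bu)$. Then $\bu$ minimizes \eqref{eq:lasso} if and only if
\begin{equation}\label{eq:kkt}
|c_i|\le\lambda\quad\text{and}\quad c_iu_i=\lambda|u_i|\qquad(i\in\Omega).
\end{equation}
All minimizers for a given $\lambda$ have the same $\bPhi\bu$.
\end{lemma}

For a fixed pattern, \eqref{eq:kkt} is a system of linear equations and inequalities in $(\bu,\lambda)$. The values of $\lambda$ at which the pattern occurs therefore form an interval, and distinct segments have distinct patterns.

The next lemma is a version of the known sparsity bounds for the Lasso~\cite{zh,ftz}. Appendix~\ref{app:sparse} proves it with the constants that we need. Define
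\begin{equation}
\xi=\max_{|\cS|\le2K}\|\bPhi_\cS'\bv\|_2 .
\end{equation}

\begin{lemma}\label{lem:sparse}
Suppose $\delta_{3K}\le1/70$, $\lambda>0$ and $\lambda\ge2\xi/\sqrt K$. Then \eqref{eq:lasso} has a unique minimizer $\bu$. It has fewer than $2K$ nonzero entries, and $\|\bu-\bx\|_2\le2\lambda\sqrt K$.
\end{lemma}

\section{Recovery via LAR under the RIP}\label{sec:lar}

\subsection{Main Results}

\begin{theorem}[Linear Step Count]\label{thm:lar}
Let $N$ be a positive integer with $\delta_{N+K}\le\delta<1$, and put $\kappa=(1+\delta)/(1-\delta)$. The following hold for every $K$-sparse $\bx$.
\begin{enumerate}[i)]
\item If $\bv=\mathbf 0$ and $N>16\kappa K$, then LAR selects at most $16\kappa K$ columns and returns $\bx$.
\item Let $N\ge25\kappa K$. Stop LAR when it selects its $N$th column or reaches $\lambda=0$, whichever comes first. Let $\hat\bx$ be the iterate at that time, and let $\cU$ be the union of $\cT$ and the active set. Then
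\begin{equation}\label{eq:larerr}
\sqrt{1-\delta}\,\|\hat\bx-\bx\|_2\le\|\bPhi(\hat\bx-\bx)\|_2\le16\|\bP_\cU\bv\|_2 .
\end{equation}
\end{enumerate}
\end{theorem}

The choices $N=32K$ and $N=50K$ give the statements in the introduction.

\begin{remark}\
\begin{enumerate}[i)]
\item Theorem~\ref{thm:lar} gives LAR a guarantee of the kind that Zhang~\cite{zhang} proved for OMP. It needs no coherence condition and no assumption on the magnitudes of the nonzero coefficients.

\item Let $\bv\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I)$, $\delta\le1/3$ and $N=50K\le n$. Gaussian concentration and a union bound over $\binom nN$ sets give, with probability at least $1-\epsilon$,
\[
\frac{\|\bP_\cU\bv\|_2}{\sigma}\le\sqrt{N+K}+\sqrt{2\log\Big(\tbinom nN/\epsilon\Big)} .
\]
For fixed $\epsilon$, this yields $\|\hat\bx-\bx\|_2^2=O(\sigma^2K\log(n/K))$, the minimax order for sparse regression~\cite{rwy}.

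\item The order $\kappa K$ cannot be improved in general. Take orthonormal vectors $\be_0,\dots,\be_M$, put $a=1/(2\sqrt M)$, and form the columns $a\be_0$ and $2a\be_0+\be_j$ for $1\le j\le M$. This matrix is the product of a shear whose squared condition number is below $7$ and $\mathrm{diag}(a,1,\dots,1)$. After multiplication by a scalar it therefore has $\kappa\le28M$. Take $K$ orthogonal copies, and let $\bx$ be the indicator of their first columns. Initially every wrong column has twice the correlation of a correct one. So LAR first selects all $MK\ge\kappa K/28$ wrong columns.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:lar}}

Both parts follow from one estimate that holds along the whole path.

\begin{proposition}\label{prop:lar}
Let $\delta_{N+K}\le\delta<1$. Consider a point of the LAR path with parameter $\lambda>0$, residual $\br$, and active set $\cS_*$ of size $k\le N$. Put $\cU=\cT\cup\cS_*$ and $\nu=\|\bP_\cU\bv\|_2$. Then
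\begin{equation}\label{eq:master}
\lambda\sqrt{\frac{k}{1+\delta}}\le\|\bP_\cU\br\|_2\le4\lambda\sqrt{\frac{K}{1-\delta}}+3\nu .
\end{equation}
\end{proposition}

\begin{IEEEproof}
By \eqref{eq:larinv}, the vector $\bPhi_{\cS_*}'\bP_\cU\br=\bPhi_{\cS_*}'\br$ has norm $\lambda\sqrt k$. The left inequality now follows from \eqref{eq:rip2}. We prove the right inequality in three steps.

\emph{Step 1: A weighted energy identity.}
Put $t_*=1/\lambda$ and $\tilde\by=\bP_\cU\by=\bPhi\bx+\bP_\cU\bv$. For $0<t\le t_*$, let $\cS=\cS(t)\subseteq\cS_*$ be the active set at parameter $1/t$. Its value at the finitely many breakpoints will not matter. Define
\[
\bth(t)=t\,\bP_\cU\br(1/t),\qquad \bp(t)=\bP_{\cS(t)}^\perp\tilde\by .
\]
The formula in Table~\ref{tab:alg} gives
\begin{equation}\label{eq:theta}
\bth(t)=t\,\bp(t)+\bPhi_\cS(\bPhi_\cS'\bPhi_\cS)^{-1}\bs_\cS .
\end{equation}
Hence $\bth$ is continuous and piecewise linear, with $\bth(0)=\mathbf 0$ and derivative $\bp(t)$. The active sets are nested, so for $t\le\tau\le t_*$ we have
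\begin{equation}\label{eq:inner}
\langle\bth(t),\bp(\tau)\rangle=t\|\bp(\tau)\|_2^2=t\langle\tilde\by,\bp(\tau)\rangle .
\end{equation}
Let $Q=\|\bth(t_*)\|_2^2$. Taking $\tau=t$ in \eqref{eq:inner} and then integrating by parts, we obtain
\begin{align}
Q&=\int_0^{t_*}2t\,\|\bp(t)\|_2^2\,dt\label{eq:Q1}\\
&=2\int_0^{t_*}\langle\tilde\by,\bth(t_*)-\bth(t)\rangle\,dt.\label{eq:Q2}
\end{align}
Up to a boundary term, \eqref{eq:Q1} is the sum of the decrements of the least-squares residual energy, each divided by the value of $\lambda^2$ at which it occurs.

\emph{Step 2: Comparison with the missing coefficients.}
For $i\in\cT$, let $t_i$ be the time $t$ at which $i$ is selected, with $t_i=t_*$ if $i\notin\cS_*$. By \eqref{eq:larinv}, $\langle\phi_i,\bth(t)\rangle$ lies in $[-1,1]$ and is constant on $[t_i,t_*]$.

Integrating \eqref{eq:inner} in $\tau$ shows that $\langle\bth(t),\bth(t_*)-\bth(t)\rangle\ge0$. Consequently $\|\bth(t_*)-\bth(t)\|_2\le\sqrt Q$. Substituting $\tilde\by=\sum_{i\in\cT}x_i\phi_i+\bP_\cU\bv$ in \eqref{eq:Q2} now gives
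\begin{equation}\label{eq:Qup}
Q\le4\sum_{i\in\cT}|x_i|t_i+2t_*\nu\sqrt Q .
\end{equation}

In the other direction, \eqref{eq:rip3} gives
\[
\sqrt{1-\delta}\,\|\bx_{\cT\setminus\cS(t)}\|_2\le\|\bp(t)\|_2+\nu .
\]
Put $A=\sqrt{K/(1-\delta)}$ and $B=t_*\nu$. Then
\begin{align}
\sum_{i\in\cT}|x_i|t_i
&\overset{(a)}{\le}\sqrt K\Big(\sum_{i\in\cT}x_i^2t_i^2\Big)^{1/2}\nonumber\\
&=\sqrt K\Big(\int_0^{t_*}2t\,\|\bx_{\cT\setminus\cS(t)}\|_2^2\,dt\Big)^{1/2}\nonumber\\
&\overset{(b)}{\le}A(\sqrt Q+B).\label{eq:Qlow}
\end{align}
Here (a) is the Cauchy--Schwarz inequality, and (b) uses \eqref{eq:Q1} and the triangle inequality in $L^2(2t\,dt)$.

\emph{Step 3: Solving for $Q$.}
From \eqref{eq:Qup} and \eqref{eq:Qlow},
\[
Q\le(4A+2B)\sqrt Q+4AB .
\]
If $\sqrt Q>4A+3B$, then $Q>(4A+2B)\sqrt Q+B\sqrt Q$ and $B\sqrt Q\ge4AB$, a contradiction. Thus $\sqrt Q\le4A+3B$. Since $\|\bP_\cU\br\|_2=\lambda\sqrt Q$, this proves \eqref{eq:master}.
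\end{IEEEproof}

We now deduce the theorem. Throughout, we use
\begin{equation}\label{eq:fit}
\bPhi(\bx-\bu)=\bP_\cU\br-\bP_\cU\bv .
\end{equation}

For part i), \eqref{eq:master} with $\nu=0$ shows that any active set of size $k\le N$ has $k\le16\kappa K<N$. Columns enter one at a time, so LAR never selects more than $16\kappa K$ of them. Letting $\lambda\to0$ on the last move, \eqref{eq:master} and \eqref{eq:fit} give $\bPhi(\bx-\bu)=\mathbf 0$. The RIP then gives $\bu=\bx$.

For part ii), first suppose that LAR reaches $\lambda=0$ with fewer than $N$ columns. The same limit gives $\|\bP_\cU\br\|_2\le3\nu$. Otherwise apply \eqref{eq:master} with $k=N$. Its left side is at least $5\lambda A$, so $\lambda A\le3\nu$ and $\|\bP_\cU\br\|_2\le15\nu$. In both cases \eqref{eq:fit} gives the second inequality in \eqref{eq:larerr}. The first is the RIP. \hfill$\blacksquare$

\section{Length of the Homotopy Path under the RIP}\label{sec:hom}

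\subsection{Main Results}

The identity \eqref{eq:inner} depends on the active sets being nested, and it fails once removals are allowed. We begin with a counting theorem that holds for arbitrary data $\by$.

\begin{theorem}[Upper Bound]\label{thm:count}
Let $k\ge1$ and $\delta_{6k}\le\delta\le1/70$. For every $\by\in\mathbb{R}^m$, there are at most $3^{44\delta^2k}$ patterns of size $k$.
\end{theorem}

\begin{corollary}\label{cor:up}
Let $\delta_{12K}\le\delta\le1/70$, and let $\by$ be as in \eqref{eq:model}. On the range of positive $\lambda\ge2\xi/\sqrt K$, the Lasso path is unique and has at most $2K\cdot3^{88\delta^2K}$ segments. If $\bv=\mathbf 0$, this is the entire path, and it ends at $\bx$.
\end{corollary}

\begin{IEEEproof}
By Lemma~\ref{lem:sparse}, only the sizes $0,\dots,2K-1$ occur on this range. There is one pattern of size zero, and Theorem~\ref{thm:count} applies to every other size. The last claim follows from the error bound in Lemma~\ref{lem:sparse}.
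\end{IEEEproof}

At the lower end of this range the error is already at most $4\xi\le4\sqrt{1+\delta}\,\|\bv\|_2$. The next theorem shows that both the factor $K$ and the exponent $\delta^2K$ are necessary.

\begin{theorem}[Lower Bound]\label{thm:low}
Let $K\ge4$, $0<\delta<1$ and $p=\lfloor\delta^2K/4\rfloor$. There exist a square matrix $\bPhi$ of order $K+p$ and a $K$-sparse $\bx$ such that
\begin{enumerate}[i)]
\item $\bPhi$ has unit-norm columns and $\|\bPhi'\bPhi-\mathbf I\|_2\le\delta$;
\item the nonzero entries of $\bx$ lie in $[1,2]$;
\item the Lasso path for $\by=\bPhi\bx$ has at least $2^pK/4$ segments.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
The construction is in Appendix~\ref{app:low}.
\end{IEEEproof}

\begin{remark}\
\begin{enumerate}[i)]
\item Let $\delta=\delta(K)\le1/70$, and consider all noiseless instances with $\delta_{12K}\le\delta$. The worst-case number of segments is $O(K)$ if and only if $\delta=O(1/\sqrt K)$. It is polynomial in $K$ if and only if $\delta=O(\sqrt{\log K/K})$.

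\item The lower bound also holds for underdetermined systems. For any $n\ge2K$, take the direct sum of $\bPhi$ with a normalized sign matrix that has $n-K-p$ columns and $\delta_{12K}\le\delta$. The new columns remain orthogonal to the residual, so the path does not change. A total of $O(\delta^{-2}K\log(en/K))$ rows suffices~\cite{fr}.

\item Exponential paths were known for the Lasso~\cite{my} and for support vector machines~\cite{gjm}. Theorem~\ref{thm:low} shows that they occur with condition number arbitrarily close to one, no noise, and coefficients of comparable size. The matrix is finely tuned, in keeping with the smoothed bounds of~\cite{ls}.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:count}}

Let $\mathcal P$ be the set of patterns of size $k$. For each of them, fix a parameter and a minimizer that realize it. Two distinct patterns in $\mathcal P$ have distinct parameters, by Lemma~\ref{lem:kkt} and $\delta_{2k}<1$.

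Suppose that $\bs,\bar\bs\in\mathcal P$ are realized by $(\lambda,\bu)$ and $(\bar\lambda,\bar\bu)$ with $\lambda>\bar\lambda$. Their \emph{chord} is the $2k$-sparse vector
\[
\bw=\frac{\bar\bu-\bu}{\lambda-\bar\lambda}.
\]
Call $i$ \emph{dropped} if $s_i\ne0$ and $\bar s_i\ne s_i$. The two patterns have equal size, so the number of coordinates at which they differ is at most twice the number of dropped indices. In particular, at least one index is dropped.

\begin{proposition}\label{prop:chord}
The chord has the following properties.
\begin{enumerate}[i)]
\item $|w_i|\le1+|(\bE\bw)_i|$ for every $i$.
\item If $s_i=\bar s_i\ne0$, then $w_i+(\bE\bw)_i=s_i$.
\item If $i$ is dropped, then $|(\bE\bw)_i|>1$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Let $\bc$ and $\bar\bc$ be the correlation vectors of $\bu$ and $\bar\bu$. Then
\[
\bw+\bE\bw=\bG\bw=\frac{\bc-\bar\bc}{\lambda-\bar\lambda},
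\]
which gives ii). By \eqref{eq:kkt},
\[
(\bar u_i-u_i)(c_i-\bar c_i)\le(\lambda-\bar\lambda)(|\bar u_i|-|u_i|).
\]
Dividing by $(\lambda-\bar\lambda)^2$ gives $w_i^2+w_i(\bE\bw)_i\le|w_i|$, and i) follows. If $i$ is dropped, then $s_iw_i<0$, while
\[
s_i(\bG\bw)_i=\frac{\lambda-s_i\bar c_i}{\lambda-\bar\lambda}\ge1 .
\]
Subtracting yields $s_i(\bE\bw)_i>1$.
\end{IEEEproof}

Each dropped index thus takes more than one unit of the energy of $\bE\bw$. A single use of this fact bounds the distance between two patterns, but gives a count that depends on $n$. To remove that dependence, we split $\mathcal P$ repeatedly according to the signs at the few coordinates where the interference is large.

For $j\ge0$, set
\[
R_j=4^{-j}\frac{\sqrt{2k}}{1-\delta},\qquad a_j=\frac12-2^{-j-1}.
\]
A set $\cC\subseteq\mathcal P$ is a \emph{cell of level $j$} if there is a $2k$-sparse vector $\bz$ such that
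\begin{itemize}
\item[(C1)] the patterns in $\cC$ agree at every $i$ with $|(\bE\bz)_i|>a_j$;
\item[(C2)] every chord $\bw$ between two patterns in $\cC$ satisfies $\|\bw-\bz\|_2\le R_j$.
\end{itemize}
Proposition~\ref{prop:chord} i) and \eqref{eq:rip1} give $\|\bw\|_2\le\sqrt{2k}+\delta\|\bw\|_2$ for every chord. So $\mathcal P$ is a cell of level $0$, with $\bz=\mathbf 0$. A singleton is a cell of every level.

Let $\cC$ be a cell of level $j$ with at least two elements.

\emph{Step 1: The patterns in $\cC$ are close.}
Take two of them, with chord $\bw$ and set of dropped indices $\mathcal D$. They disagree on $\mathcal D$, so (C1) gives $|(\bE\bz)_i|\le1/2$ there. By Proposition~\ref{prop:chord} iii), \eqref{eq:rip1} and (C2),
\begin{equation}\label{eq:drop}
\frac14\le\frac{|\mathcal D|}{4}<\|(\bE(\bw-\bz))_{\mathcal D}\|_2^2\le\delta^2R_j^2 .
\end{equation}
Any two patterns in $\cC$ therefore differ in at most $8\delta^2R_j^2$ coordinates.

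\emph{Step 2: The chords of $\cC$ are close.}
Take two chords $\bw$ and $\tilde\bw$ of $\cC$. Let $\mathcal V$ be the union of the supports of their four endpoint patterns, which need not be distinct. Let $\cZ\subseteq\mathcal V$ be the set where these patterns are not all equal. Comparing one pattern with the other three gives $|\cZ|\le24\delta^2R_j^2$.

Both chords vanish off $\mathcal V$. On $\mathcal V\setminus\cZ$, Proposition~\ref{prop:chord} ii) shows that $\bw-\tilde\bw$ agrees with $-\bE(\bw-\tilde\bw)$. Hence
\[
\|(\bw-\tilde\bw)_{\mathcal V\setminus\cZ}\|_2\le\delta\|\bw-\tilde\bw\|_2 .
\]
On $\cZ$ we have
\begin{align*}
\|\bw_\cZ\|_2
&\overset{(a)}{\le}\sqrt{|\cZ|}+\|(\bE\bz)_\cZ\|_2+\|(\bE(\bw-\bz))_\cZ\|_2\\
&\overset{(b)}{\le}\tfrac32\sqrt{|\cZ|}+\delta R_j .
\end{align*}
Here (a) is Proposition~\ref{prop:chord} i). Step (b) uses (C1), (C2) and \eqref{eq:rip1}, which applies because $|\mathcal V\cup\supp(\bz)|\le6k$. The same bound holds for $\tilde\bw$. Since $3\sqrt{24}+2<17$ and $\delta\le1/70$,
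\begin{equation}\label{eq:contract}
\|\bw-\tilde\bw\|_2\le\frac{17\delta}{1-\delta}R_j\le\frac{R_j}{4}=R_{j+1}.
\end{equation}

\emph{Step 3: Splitting $\cC$.}
Fix one chord $\tilde\bw$ of $\cC$, and define
\begin{align*}
\mathcal F&=\{i:|(\bE(\tilde\bw-\bz))_i|>2^{-j-2}\},\\
\beta_j&=4^{j+2}\delta^2R_j^2=4^{-j}\,\frac{32\delta^2k}{(1-\delta)^2}.
\end{align*}
The vector $\tilde\bw-\bz$ is $4k$-sparse. By \eqref{eq:rip1} and (C2), every subset of $\mathcal F$ with at most $2k$ elements has at most $\beta_j$ elements. As $\beta_j<2k$, it follows that $|\mathcal F|\le\beta_j$.

Partition $\cC$ according to the restriction of its patterns to $\mathcal F$. There are at most $3^{\beta_j}$ parts. Each part is a cell of level $j+1$, with $\tilde\bw$ in the role of $\bz$. Indeed, (C2) is \eqref{eq:contract}. For (C1), note that $a_{j+1}=a_j+2^{-j-2}$. If $|(\bE\tilde\bw)_i|>a_{j+1}$, then $|(\bE\bz)_i|>a_j$ or $i\in\mathcal F$. In either case the patterns in the part agree at $i$.

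By \eqref{eq:drop}, a cell has at most one element once $\delta R_j\le1/2$. Repeating Step 3 up to such a level gives $|\mathcal P|\le3^{\sum_j\beta_j}$. Finally,
\[
\sum_{j\ge0}\beta_j=\frac{128\,\delta^2k}{3(1-\delta)^2}\le44\,\delta^2k,
\]
which proves the theorem. \hfill$\blacksquare$

\section{Conclusion}\label{sec:con}

Under the coherence condition \eqref{eq:coh}, LAR and the homotopy take the same $K$ steps. Under the RIP their worst cases are far apart. LAR recovers every sparse signal stably in $O(K)$ steps, whereas the homotopy needs $\Theta(K)\,2^{\Theta(\delta^2K)}$ steps in the worst case. The removals that keep the iterate on the Lasso path can thus have an exponential cost, although they are not needed for recovery.

We have not optimized the constants, and those in the two exponents do not match. The upper bound for the homotopy is proved only for $\delta\le1/70$. We do not know whether a bound independent of $n$ holds for every fixed $\delta<1$.

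\appendices

\section{Proof of Theorem~\ref{thm:low}}\label{app:low}

We use three kinds of columns. \emph{Anchors} stay active and hold the correlations of $p$ \emph{wrong} columns close to $\lambda$. \emph{Clocks} enter one after another and produce a small oscillation in those correlations. Each wrong column then folds the oscillation and passes it to the next. Folding by the tent map is a familiar way to create many linear pieces; see, e.g.,~\cite{tel}. Adding variables at rapidly decreasing scales is also used in~\cite{my}.

\emph{1) The signal.}
Put $q=\lceil K/2\rceil$, $g=\lfloor\delta^{-2}\rfloor+1$ and $\gamma=1-1/g>0$. There are $q$ clocks, $K-q$ anchors and $p$ wrong columns. The signal is $x_i=1+(i-1)/q$ on clock $i$, is $2$ on the anchors, and is $0$ on the wrong columns. Since $g\le2\delta^{-2}$, we have $pg\le\lfloor K/2\rfloor=K-q$. We may therefore choose disjoint sets $\mathcal A_1,\dots,\mathcal A_p$ of $g$ anchors each.

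\emph{2) The folded functions.}
On $[x_1,x_q]$, the functions $m_i(\lambda)=\min\{x_i,\lambda\}$ span all continuous functions that are affine between consecutive clock values. Indeed, $m_1=1$, and $m_{i+1}-m_i$ is a ramp on $[x_i,x_{i+1}]$. Let $f_1$ be the function of this kind with $f_1(x_i)=(-1)^i$, and define
\[
f_{j+1}=2|f_j|-1=4f_j^+-2f_j-1 .
\]
By induction, there are real numbers $a_{ji}$ and $b_{jl}$ such that
\begin{equation}\label{eq:fold}
f_j=\sum_{i=1}^q a_{ji}m_i+\sum_{l<j}b_{jl}f_l^+\qquad(1\le j\le p).
\end{equation}

The map $t\mapsto2|t|-1$ sends each of $(-1,0)$ and $(0,1)$ onto $(-1,1)$. Also, $f_1$ sends each gap $(x_i,x_{i+1})$ onto $(-1,1)$. Choosing preimages backwards from $f_p$, we find for every gap and every $\mathcal J\subseteq\{1,\dots,p\}$ a point $\lambda$ in the gap with
\begin{equation}\label{eq:signs}
f_j(\lambda)>0\ \ (j\in\mathcal J),\qquad f_j(\lambda)<0\ \ (j\notin\mathcal J).
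\end{equation}
Fix one such point for each of the $(q-1)2^p$ pairs.

\emph{3) The matrix.}
For $\eta>0$, let $\bG$ be symmetric with unit diagonal. The entry between wrong column $j$ and another column is
\[
\begin{cases}
1/g & \text{for an anchor in }\mathcal A_j,\\
\eta^ja_{ji} & \text{for clock }i,\\
-\gamma\eta^{j-l}b_{jl} & \text{for wrong column }l<j .
\end{cases}
\]
All off-diagonal entries not fixed by these rules and symmetry are zero. As $\eta\to0$, only the entries $1/g$ remain. They form disjoint star-shaped blocks, each of norm $1/\sqrt g<\delta$. For small $\eta$ we thus have $\|\bG-\mathbf I\|_2\le\delta$, and $\bPhi=\bG^{1/2}$ satisfies i). The objective \eqref{eq:lasso} is then strictly convex.

\emph{4) The minimizers.}
Fix one pair and its point $\lambda$. For $\boldsymbol\zeta\in\mathbb{R}^p$ supported on $\mathcal J$, define $\bu$ to have the entry
\[
\begin{cases}
\eta^j\zeta_j & \text{on wrong column }j,\\
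2-\lambda-\eta^j\zeta_j/g & \text{on }\mathcal A_j,\\
2-\lambda & \text{on the other anchors},\\
x_i-\lambda-\sum_j\eta^{2j}a_{ji}\zeta_j & \text{on clock $i$ if }x_i>\lambda,\\
0 & \text{on clock $i$ if }x_i<\lambda .
\end{cases}
\]
Its correlation vector is $\bc=\bG(\bx-\bu)$. By substitution, $\bc$ equals $\lambda$ on every anchor and on every clock with $x_i>\lambda$. On a clock with $x_i<\lambda$, it equals $x_i-\sum_j\eta^{2j}a_{ji}\zeta_j$. On wrong column $j$, it equals $\lambda+\eta^jF_j$, where
\begin{equation}\label{eq:F}
F_j=\sum_ia_{ji}m_i(\lambda)+\gamma\sum_{l<j}b_{jl}\zeta_l-\gamma\zeta_j+(\mathbf B_\eta\boldsymbol\zeta)_j
\end{equation}
and
\[
(\mathbf B_\eta\boldsymbol\zeta)_j=\gamma\sum_{l>j}\eta^{2(l-j)}b_{lj}\zeta_l+\sum_{i:x_i>\lambda}\sum_l\eta^{2l}a_{ji}a_{li}\zeta_l .
\]
The matrix $\mathbf B_\eta$ tends to zero with $\eta$.

Choose $\boldsymbol\zeta$ by solving $F_j=0$ for $j\in\mathcal J$. At $\eta=0$, this system is triangular with diagonal entries $-\gamma$. By \eqref{eq:fold} and \eqref{eq:signs}, its solution is $\zeta_j=f_j^+(\lambda)/\gamma$, and this solution has $F_j=f_j(\lambda)<0$ for $j\notin\mathcal J$.

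For small $\eta>0$ the system remains invertible, and its solution depends continuously on $\eta$. Hence $\bu$ is strictly positive on the anchors, on the clocks with $x_i>\lambda$, and on the wrong columns in $\mathcal J$. At all these coordinates the correlation is $\lambda$. At every other coordinate $\bu$ vanishes and the correlation lies in $(0,\lambda)$. By Lemma~\ref{lem:kkt}, $\bu$ is the minimizer. The inequalities are strict, so its pattern persists on an open interval around $\lambda$.

There are finitely many pairs, so one $\eta$ serves them all. The active clocks determine the gap, and the active wrong columns determine $\mathcal J$. Different pairs therefore give different segments. Their number is $(q-1)2^p\ge2^pK/4$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:sparse}}\label{app:sparse}

Write $\delta=\delta_{3K}$. Let $\bu$ minimize \eqref{eq:lasso} subject to $|\supp(\bu)\setminus\cT|\le K$, and put $\mathcal A=\cT\cup\supp(\bu)$. Then \eqref{eq:kkt} holds on $\mathcal A$. Define
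\[
\bh=\bu-\bx,\qquad \be=\bPhi'\bv-\bE\bh,
\]
so that $\bc=\be-\bh$.

For $i\in\cT$, we have $|h_i|\le\lambda+|e_i|$. For $i\in\mathcal A\setminus\cT$, we have $e_i=u_i+\lambda\sgn(u_i)$, so $|h_i|\le|e_i|$ and $|e_i|>\lambda$. Therefore
\[
\|\bh\|_2\le\lambda\sqrt K+\|\be_{\mathcal A}\|_2\le\tfrac32\lambda\sqrt K+\delta\|\bh\|_2,
\]
which gives $\|\bh\|_2\le2\lambda\sqrt K$. For any set $\mathcal B$ of at most $K$ indices, \eqref{eq:rip1} now gives
\[
\|\be_{\mathcal B}\|_2\le\xi+\delta\|\bh\|_2<\lambda\sqrt K .
\]
Thus $\mathcal H=\{i:|e_i|\ge\lambda\}$ has fewer than $K$ elements.

Since $\supp(\bu)\setminus\cT\subseteq\mathcal H$, the vector $\bu$ has fewer than $2K$ nonzero entries. Moreover, changing any single coordinate of $\bu$ preserves the constraint. So \eqref{eq:kkt} holds at every coordinate, and $\bu$ is an unconstrained minimizer.

Off $\cT\cup\mathcal H$, we have $|c_i|=|e_i|<\lambda$. By Lemma~\ref{lem:kkt}, every minimizer is supported on $\cT\cup\mathcal H$ and has the same image under $\bPhi$. The RIP then gives uniqueness. \hfill$\blacksquare$

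\end{document}
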